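\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\swapnumbers
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}
\newcommand{\subsec}[1]{\par\medskip\refstepcounter{equation}%
  \noindent\textit{\theequation\quad #1}\ }

\newcommand{\frM}{\mathfrak{M}}
\newcommand{\frX}{\mathfrak{X}}
\newcommand{\frU}{\mathfrak{U}}
\newcommand{\frV}{\mathfrak{V}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frb}{\mathfrak{b}}
\newcommand{\frl}{\mathfrak{l}}
\newcommand{\frp}{\mathfrak{p}}
\newcommand{\frt}{\mathfrak{t}}
\newcommand{\fru}{\mathfrak{u}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
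\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\hol}{hol}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\ad}{ad}

\begin{document}
\title{\textbf{An algebraic proof of the index formula\\
for the stack of $G$-bundles on a curve}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short algebraic proof of the Teleman--Woodward formula
for the index of admissible $K$-theory classes on the stack of $G$-bundles
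over a curve, in its original generality. Multiplication by a fixed power of
the Weyl denominator reduces the index, by d\'evissage, to a finite sum of
integrals over Jacobians. Affine Weyl symmetry then allows that power to be
cancelled. Parabolic stability, flat connections, transversally elliptic
operators and distributions are not used.
\end{abstract}

\section*{Introduction}

Fix a smooth projective complex curve $\Sigma$ of genus $g\ge0$ and a
connected reductive group $G$ with torsion-free fundamental group, and write
$\frM$ for the stack of $G$-bundles on $\Sigma$. Confirming a conjecture of
\cite{Te2}, Teleman and Woodward \cite{TW} expressed the index over $\frM$ of
an admissible line bundle, twisted by any product of Atiyah--Bott classes, as
a finite sum over deformed Verlinde conjugacy classes. We prove their formula
(Theorem~\ref{main}) by a simpler argument, for all the groups, levels and
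classes, even or odd, that they allow.

The original proof has two halves. The first is an affine Weyl symmetry of
the index, which comes from a $\bP^1$-fibration. The second and harder half
shows that only bundles which reduce to the maximal torus $T$ contribute. It
stratifies a stack of parabolic bundles by means of a generic polarisation,
and converts the strata into manifolds of flat connections by the
Mehta--Seshadri theorem. Kawasaki's theorem turns their contributions into
indices of transversally elliptic operators, whose supports are controlled by
Atiyah's localisation theorem \cite{At}. One must then prove that the
resulting infinite series of distributions converges, and compare it with a
description of all affine anti-invariant Fourier series.

None of the steps in this second half is needed here. Let $\delta$ be the
square of the Weyl denominator, regarded as a $K$-class on $\frM$, and let
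$N=g\dim G+1$. We make two observations.
\begin{enumerate}\itemsep0ex
\item[(i)] For classes divisible by $\delta^N$, reduction to $T$ is an
identity between finite sums, and it holds on each ordinary Shatz stratum.
The reason is that $\delta$ lowers the dimension of supports in $K$-theory,
away from one explicit closed substack which retracts to a Jacobian
(Lemmas~\ref{nilp} and~\ref{closed}).
\item[(ii)] A functional with the affine Weyl symmetry is determined by its
values on multiples of $\delta^N$. This is Fourier analysis on a finite
abelian group (Lemma~\ref{cancel}).
\end{enumerate}
The two sides of the index formula have the symmetry, and they agree on
multiples of $\delta^N$ by (i) and Riemann--Roch. By (ii), they are equal.

We keep three ingredients of \cite{TW}, and prove each of them below: the
local cohomology calculation which makes the index finite, due to Teleman
\cite{Te1}; the symmetry itself, which has a precursor in \cite{BS}; and the
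evaluation of the Jacobian integrals and of their sum. Lemma~\ref{nilp} is a
form of the Segal--Thomason localisation argument \cite{Se,Th}, with a bound
on the exponent, and takes the place of Atiyah's theorem. The idea of showing
that the \emph{difference} of the two sides vanishes by anti-symmetry appears
in the work of Szenes and Trapeznikova \cite{ST,Tr}. They use wall-crossing
and iterated residues to treat moduli spaces of parabolic vector bundles,
where that difference is a polynomial. Loizides \cite{Lo1,Lo2} has proved a
gauge-theoretic analogue of the formula for simple, simply connected groups;
it concerns an $L^2$-index rather than the cohomology of $\frM$.

Section~\ref{classes} defines the index and \S\ref{formula} states the
formula. The symmetry and observation (ii) are in \S\ref{symmetry}.
Observation (i) and the end of the proof are in \S\ref{abelian}.

\medskip\noindent\textit{Notation.}
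$B$ and $B^-$ are opposite Borel subgroups containing $T$, the roots of $B$
being positive. We write $W$ for the Weyl group, $\Lambda\subset\frt$ for the
lattice of cocharacters, and $2\rho$ for the sum of the positive roots.
Representation rings have complex coefficients, so that $R_T=\bC[T]$ and
$R_G=R_T^W$, and $\CT\colon R_T\to\bC$ is the constant term. Put
\[
\delta=\prod\nolimits_\alpha(1-e^\alpha)\in R_G,
\]
the product over all roots, and call $u\in T$ \emph{regular} if
$\delta(u)\neq0$. The hypothesis on $\pi_1G$ enters only through the theorem
that centralisers of semi-simple elements are then connected \cite{St}. Thus
a regular element has centraliser $T$, and $W$ acts freely on regular
elements.

The stack of $H$-bundles on $\Sigma$ is $\frM_H$. We fix a point
$x\in\Sigma$. For a stack $S$ of bundles, $S(x,B)$ classifies the same
bundles together with a reduction of the fibre at $x$ to $B$.

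\section{Admissible classes and their index}\label{classes}

We recall the definitions of \cite[\S1]{TW} and show that the index exists.
The calculation which does this, Lemma~\ref{local}, is stated so that it can
be used again in \S\ref{abelian}.

\subsec{Classes and levels.}\label{levels}
A representation $V$ gives a vector bundle $E^*V$ on $\Sigma\times\frM$. The
\emph{Atiyah--Bott classes} \cite{AB} are its restriction $E_x^*V$ to $x$,
the perfect complex $E_\Sigma^*V=R\pi_*(E^*V\otimes\sqrt K)$, where $\pi$ is
the projection along $\Sigma$, and the odd classes $E_C^*V$ obtained by slant
product with $1$-cycles $C$.

A line bundle $\cL$ on $\frM$ has \emph{level} $h$ if there are
representations $V'_j$ and rational numbers $r_j$ with
\[
c_1(\cL)=\sum r_j\,c_1(E_\Sigma^*V'_j)\in H^2(\frM;\bQ),\qquad
h(\xi,\xi')=\sum r_j\Tr_{V'_j}(\xi\xi').
\]
This is the transgression condition of \cite{TW}, since the classes
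$\ch_2(V)$ span $H^4(BG;\bQ)$. The weights and degrees of $\cL$ needed below
are linear in $c_1(\cL)$, so it suffices to compute them for
$\det E_\Sigma^*V$. For example, $T$ acts on the fibre of $\cL$ at a
$T$-bundle of degree $\gamma\in\Lambda$ with weight $h(\gamma,\cdot)$, which
is therefore integral. Set
\[
c=-\sum\nolimits_{\alpha>0}\alpha\otimes\alpha,\qquad h'=h+c.
\]
The bundle $\cL$ is \emph{admissible} if $h'$ is positive definite on the
compact form of $\frg$, that is, \emph{negative} definite on
$\Lambda\otimes\bR$. From now on we fix an admissible $\cL$ and a product
$\psi=E_{C_1}^*U_1\cdots E_{C_m}^*U_m$ of odd classes, with cycles $C_k$
moved off $x$.

\subsec{The index.}
Odd classes are handled by working over $Y=(\Sigma\setminus x)^m$. Complexes
on a stack $\frX$ are allowed to live on $Y\times\frX$, and
$R\Gamma(\frX;\cdot)$ denotes the direct image to $Y$. Call $\cF$
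\emph{finite} if $R\Gamma(\frX;\cF)$ is perfect, and in that case put
\[
\chi(\frX;\cF)=\int_{C_1\times\dots\times C_m}\ch R\Gamma(\frX;\cF).
\]
The integral carries the Koszul sign which makes the slant product of an
external product equal to the product of the slant products. If two terms of
an exact triangle are finite then so is the third, and $\chi$ is additive.
For $m=0$, $\chi$ is the usual Euler characteristic.

Let $\cU=\boxtimes_kE^*U_k$ on $Y\times\frM$. For a tensor product $\cE$ of
even Atiyah--Bott classes,
\[
\Ind(\frM;\cL\otimes\cE\otimes\psi):=\chi(\frM;\cL\otimes\cE\otimes\cU).
\]
This is the index of \cite[Definition~1.6]{TW}, with the even cycles
integrated first. Proposition~\ref{finite} shows that it is defined.

\subsec{Shatz strata.}\label{strata}
Let $L$ be a connected reductive group and $\xi$ a rational central
cocharacter. An $L$-bundle has \emph{slope} $\xi$ if each character $\mu$ of
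$L$ gives a line bundle of degree $\mu(\xi)$. We use two standard facts.
\begin{enumerate}\itemsep0ex
\item[(a)] An $L$-bundle is semi-stable if and only if its adjoint bundle,
which has degree $0$, is semi-stable. Semi-stable bundles of a given slope
form a smooth stack of finite type with a proper good moduli space
(\cite{Ra}, \cite[\S8]{AHH}). In particular, every perfect complex on this
stack is finite.
\item[(b)] For dominant $\xi\in\Lambda\otimes\bQ$, let $P_\xi\supset B$ be
the associated parabolic subgroup and $L_\xi$ its Levi subgroup. Let $S_\xi$
be the stack of semi-stable $L_\xi$-bundles of slope $\xi$, and $S_\xi^+$ its
preimage in $\frM_{P_\xi}$. The maps $S_\xi^+\to\frM$ are locally closed
immersions, and they form a locally finite partition of $\frM$. The closure
of $S_\xi^+$ meets $S_{\xi'}^+$ only if $\xi'\ge\xi$ in the dominance order
\cite[\S2.3]{Sc}.
\end{enumerate}
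The $\xi$ with $S_\xi\ne\emptyset$ lie in a lattice. Listing them by
increasing $W$-invariant norm exhausts $\frM$ by open substacks of finite
type, each obtained from the previous one by adding a closed stratum.

\subsec{Cohomology with supports.}
Let $\zeta$ be a rational cocharacter of a connected reductive group. It
defines a parabolic subgroup $P$, with Levi subgroup $L$ and with nilradical
$\fru$ of positive $\zeta$-weights. Let $S$ be the stack of semi-stable
$L$-bundles of some slope and $S^+\subset\frM_P$ its preimage, with projection
$r\colon S^+\to S$ and section $\sigma$. As $\zeta$ is central in $L$, perfect
complexes on $S$ split by $\zeta$-weight, and only the part of weight zero
has cohomology. The complex $\cA=(R\pi_*E^*\fru[1])^\vee$ on $S$ has negative
weights.

\begin{lemma}\label{local}
Let $S^+\to\frX$ be a closed immersion of codimension $d$ into a smooth stack
of finite type, with normal bundle $\nu$. Assume that $\sigma^*\nu$ has
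negative weights, and put
\[
\varepsilon=(-1)^d\det\sigma^*\nu\otimes\Sym(\sigma^*\nu\oplus\cA).
\]
For $\cF$ perfect on $\frX$, the cohomology with supports
$R\Gamma_{S^+}(\frX;\cF)$ is perfect. Its contribution to $\chi$ is
$\chi(S;\sigma^*\cF\otimes\varepsilon)$, in which only finitely many
symmetric powers have cohomology. It vanishes if all weights of
$\sigma^*(\cF\otimes\det\nu)$ are negative.
\end{lemma}

\begin{proof}
We follow \cite{Te1,HL}. We first claim that a perfect complex $\cG$ on $S^+$
is finite, that
\[
\chi(S^+;\cG)=\chi(S;\sigma^*\cG\otimes\Sym\cA),
\]
and that $R\Gamma(S^+;\cG)=0$ if $\sigma^*\cG$ has negative weights.

Rescale $\zeta$ to be integral. Conjugation by $\zeta(s)$ on $P$ extends to
$s=0$, where it is the projection to $L$. This gives a morphism
$[\mathbb A^1/\mathbb G_m]\times S^+\to S^+$, equal to the identity at $1$
and to $\sigma r$ at $0$. By the Rees construction, the pull-back of $\cG$ is
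a finite filtration of $\cG$ with associated graded $r^*\sigma^*\cG$. So we
may assume that $\cG$ comes from $S$.

Filtering the unipotent radical by weight factors $r$ into a tower of torsors
under the vector bundle stacks $R\pi_*E^*\fru_k[1]$, where the $\fru_k$ are
the weight spaces of $\fru$. At each step, the direct image of $\cO$ is
filtered by polynomial degree, and the quotients are the symmetric powers of
$(R\pi_*E^*\fru_k[1])^\vee$. Their weights are non-positive and tend to
$-\infty$. Hence only finitely many products of these powers have cohomology
after tensoring with $\sigma^*\cG$, and none does if $\sigma^*\cG$ has
negative weights. The claim follows from the projection formula and
\ref{strata}(a).

Finally, the local cohomology of $\cF$ along $S^+$ has an exhaustive
filtration by the order of the pole, with quotients
$\cF\otimes\det\nu\otimes\Sym^j\nu\,[-d]$ on $S^+$, for $j\ge0$. Apply the
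claim to these; they have no cohomology for large $j$.
\end{proof}

For the stratum $S_\xi^+$ we take $\zeta=\xi$. Then
$\sigma^*\nu=R\pi_*E^*(\frg/\frp_\xi)[1]$ has negative weights, and we write
$\varepsilon_\xi$ for the corresponding $\varepsilon$.

\begin{proposition}\label{finite}
The complex $\cF=\cL\otimes\cE\otimes\cU$ is finite on $\frM$, and
\[
\chi(\frM;\cF)=\sum\nolimits_\xi\chi(S_\xi;\cF\otimes\varepsilon_\xi),
\]
with finitely many non-zero terms.
\end{proposition}

\begin{proof}
Over $S_\xi$, the eigenspace of $\xi$ in $V$ with eigenvalue $k$ gives a
vector bundle of slope $k$ on $\Sigma$. By Riemann--Roch, $\xi$ has weight
$\Tr_V(\xi^2)$ on $\det E_\Sigma^*V$, and hence weight $h(\xi,\xi)$ on $\cL$.
In the same way, its weight on $\det\sigma^*\nu$ is
$-\sum_{\alpha>0}\alpha(\xi)(\alpha(\xi)+g-1)$. The weights on
$\cE\otimes\cU$ are $O(|\xi|)$. So all weights of
$\sigma^*(\cF\otimes\det\nu)$ are $h'(\xi,\xi)+O(|\xi|)$, which is negative
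for all but finitely many $\xi$. By Lemma~\ref{local}, the cohomology of
$\cF$ stabilises along the exhaustion in \S\ref{strata}, and additivity gives
the formula.
\end{proof}

\section{The index formula}\label{formula}

The formula is a sum over the solutions of a system of equations in $T$. We
describe these, state the theorem, and record how sums over the solutions
arise from sums over $\Lambda$.

\subsec{Deformed Verlinde points.}\label{points}
Fix representations $V_1,\dots,V_n$ and formal variables $t=(t_1,\dots,t_n)$,
and put $v=\sum t_i\Tr_{V_i}$. For $\gamma\in\frt$, let $\partial_\gamma$ be
the derivation $e^\mu\mapsto\mu(\gamma)e^\mu$ of $R_T$. Define units
$\Phi_\gamma\in R_T[[t]]$, for $\gamma\in\Lambda$, and a symmetric form $q$
on $\frt$ with values in $R_T[[t]]$, by
\[
\Phi_\gamma=(-1)^{2\rho(\gamma)}e^{h'(\gamma,\cdot)}\exp(\partial_\gamma v),
\qquad
q(\gamma,\gamma')=-h'(\gamma,\gamma')-\partial_\gamma\partial_{\gamma'}v .
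\]
The map $\gamma\mapsto\Phi_\gamma$ is a $W$-equivariant homomorphism. The
form $q$ is invertible, and $\det q$ is taken in a basis of $\Lambda$.

At $t=0$, the equations $\Phi_\gamma=1$ ($\gamma\in\Lambda$) define a
$W$-stable set $F_\rho\subset T$. It is a coset of a finite subgroup of order
$\det(-h')$. Consider the $W$-equivariant formal change of variables
\[
\tau(u)=u\cdot\exp\nabla v(u),
\]
with the gradient taken in $h'$. It pulls $\Phi_\gamma|_{t=0}$ back to
$\Phi_\gamma$. So each $f\in F_\rho$ deforms to a unique formal solution
$f_t=\tau^{-1}(f)$. If $e^\alpha(f)=1$ for a root $\alpha$, the reflection
$s_\alpha$ fixes $f$, hence $f_t$, hence $\log(f_t/f)$; so $e^\alpha(f_t)=1$.
Thus $\delta(f_t)=0$ unless $f$ lies in the regular part $F_\rho^\reg$.

Finally, define $W$-invariant elements of $R_T[[t]]$ by
\[
\theta_t=\frac{\delta}{\det q},\qquad
[\psi]=\Pf\Big(\#(C_j\cap C_k)\cdot
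q^{-1}(d\,\Tr_{U_j},d\,\Tr_{U_k})\Big)_{1\le j,k\le m}.
\]
The Pfaffian is $1$ for $m=0$ and $0$ for odd $m$.

\begin{theorem}[Teleman--Woodward]\label{main}
For every representation $U$ of $G$,
\[
\Ind\Big(\frM;\cL\otimes\exp\Big[\sum t_iE_\Sigma^*V_i\Big]\otimes
E_x^*U\otimes\psi\Big)
=\sum_{f\in F_\rho^\reg/W}\theta_t(f_t)^{1-g}\,\Tr_U(f_t)\,[\psi](f_t).
\]
\end{theorem}

This contains Theorems~2.15 and~2.18 of \cite{TW}. In their notation $q$ is
$-(h'+tH_V)$, which accounts for the minus sign in their rule for $[\psi]$.
We regard the left and right sides as linear functions of the character of
$U$, and call them
\[
I,\ I'\colon R_G\to\bC[[t]].
\]
All such maps are extended to power series in $t$ term by term.

\begin{lemma}\label{poisson}
For $b\in R_T[[t]]$,
\[
\sum_{\gamma\in\Lambda}\CT(b\,\Phi_\gamma)
=\sum_{f\in F_\rho}\frac{b(f_t)}{\det q(f_t)},
\]
and the left-hand sum is finite at each order in $t$.
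\end{lemma}

\begin{proof}
Finiteness holds because $h'$ is non-degenerate. For $v=0$ and $b=e^\mu$, the
identity is the orthogonality of characters of a finite group. In general,
let $\Omega$ be an invariant top form on $T$, so that
$\tau^*\Omega=j\,\Omega$ with $j=\det q/|F_\rho|$. The forms
$\tau^*\Omega-\Omega$ and $\tau^*(e^\mu\Omega)$, for $\mu\ne0$, are exact,
and so have no constant term. Hence $\CT(j\,\tau^*a)=\CT(a)$ for all $a$.
Writing $b=j\,\tau^*a$ reduces the lemma to the case $v=0$, applied to $a$.
\end{proof}

\section{Symmetry and cancellation}\label{symmetry}

We show that $I$ and $I'$ share a periodicity, and that it allows powers of
$\delta$ to be cancelled.

\subsec{Periodic functionals.}
Holomorphic induction is the $R_G$-linear surjection
\[
\hol\colon R_T\to R_G,\qquad
\hol(a)=\sum_{w\in W}w\Big(a\Big/\prod\nolimits_{\alpha>0}
(1-e^{-\alpha})\Big).
\]
It is anti-invariant for the action $w\bullet a=e^{w\rho-\rho}\,w(a)$. Call a
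linear map $\Theta\colon R_G\to\bC[[t]]$ \emph{periodic} if
\begin{equation}\label{period}
\Theta(\hol(\Phi_\gamma a))=\Theta(\hol a)
\end{equation}
for all $a\in R_T[[t]]$ and all $\gamma$ in the coroot lattice. The map $I'$
is periodic, since each $w\Phi_\gamma=\Phi_{w\gamma}$ equals $1$ at $f_t$ and
the denominators in $\hol$ are invertible there. The next statement and the
method of its proof are those of \cite[Proposition~3.3]{TW}.

\begin{proposition}\label{hecke}
The index $I$ is periodic.
\end{proposition}

\begin{proof}
Let $\vartheta$ be the highest root of a simple factor of $\frg$, with coroot
$H$ and reflection $s$. The $\gamma$ which satisfy \eqref{period} form a
$W$-stable subgroup, and the conjugates of the various $H$ span the coroot
lattice. So it suffices to treat $\gamma=H$.

On $\frX=\frM(x,B^-)$, each weight $\mu$ gives a line bundle $\cO(\mu)$. By
Borel--Weil--Bott, its direct image to $\frM$ is zero or a shift of some
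$E_x^*V$, with virtual character $\hol(e^\mu)$. Let $\cK$ be the Grothendieck
ring of the triangulated category generated by tensor products of the
$\cO(\mu)$ and the $E_\Sigma^*V_i$, and write $e^\mu$ for the class of
$\cO(\mu)$. By Proposition~\ref{finite},
$\kappa(\cF)=\chi(\frX;\cL\otimes\cU\otimes\cF)$ is defined and additive on
$\cK$, and
\[
I(\hol a)=\kappa\big(a\cdot\exp\textstyle\sum t_iE_\Sigma^*V_i\big).
\]

Let $z$ be a coordinate at $x$. The stack $\frX$ classifies bundles whose
gauge group at $x$ is the Iwahori subgroup $\cB\subset G(\!(z)\!)$ with Lie
algebra $\frb^-+z\frg[[z]]$. Adding $z^{-1}\frg_{-\vartheta}$ gives the Lie
algebra of a parahoric subgroup $\cP$. Enlarging the gauge group to $\cP$
gives a fibre bundle $p\colon\frX\to\frX'$ with fibre $\cP/\cB=\bP^1$
\cite{LS,He}. Its relative canonical bundle is $\cO(\vartheta)$, and
$\cO(\mu)$ has degree $-\mu(H)$ on the fibres. Bundles are unchanged away
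from $x$, so $\cU$ comes from $\frX'$.

For a representation $V$ with weight spaces $V_\lambda$, give $z^kV_\lambda$
the degree $k-\lambda(H)/2$. In this grading $\mathrm{Lie}\,\cP$ has
non-negative degrees, so $\cP$ preserves the lattice
$\bigoplus_\lambda z^{\lceil\lambda(H)/2\rceil}V_\lambda[[z]]$. This lattice
defines a modification of $E^*V$ at $x$ which descends to
$\Sigma\times\frX'$. Let $A_V$ be its direct image to $\frX'$, after twisting
by $\sqrt K$. Our lattice and $V[[z]]$ both contain $z^kV[[z]]$ for large
$k$, and the two quotients are filtered by characters of $\cB$. Therefore, in
$\cK$,
\[
E_\Sigma^*V=p^*A_V+Q_V,\qquad
Q_V=\sum\nolimits_\lambda\lceil\lambda(H)/2\rceil\dim V_\lambda\cdot e^\lambda .
\]
The identity $\lceil k/2\rceil-\lceil-k/2\rceil=k$ and the $s$-symmetry of
the weights have two consequences. First, $Q_V-sQ_V=\partial_H\Tr_V$. Second,
$\det E_\Sigma^*V$ has degree $-\frac12\Tr_V(H^2)$ on the fibres of $p$, so
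that $\cL$ has degree $l=-\frac12h(H,H)$.

If a line bundle $\cN$ has degree $k$ on the fibres of a $\bP^1$-bundle, then
$Rp_*\cN$ and $Rp_*(\cN\otimes K_p^{k+1})$ agree up to a shift by one
\cite{De}. Apply this to $\cN=\cL\otimes\cO(\mu)$, with $k=l-\mu(H)$. By the
projection formula, $\kappa'(a)=\kappa(a\cdot\exp\sum t_i\,p^*A_{V_i})$
satisfies
\[
\kappa'(a)=-\kappa'\big(e^{(l+1)\vartheta}s(a)\big).
\]
With $Q=\sum t_iQ_{V_i}$ we have $I(\hol a)=\kappa'(a\exp Q)$ and
$sQ=Q-\partial_Hv$. Hence
\[
I(\hol a)=-I\big(\hol(e^{(l+1)\vartheta}\exp(-\partial_Hv)\,s(a))\big).
\]
Now $\alpha(H)\in\{0,1\}$ for positive roots $\alpha\ne\vartheta$, so
$c(H,H)=-2\rho(H)-2$. By $s$-invariance, $h'(H,\cdot)$ is a multiple of
$\vartheta$, and it follows that $h'(H,\cdot)=-(l+1+\rho(H))\vartheta$. As
$s\bullet a=e^{-\rho(H)\vartheta}s(a)$, the last display reads
$I(\hol a)=-I(\hol(\Phi_H^{-1}\cdot s\bullet a))$. Replacing $a$ by
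$s\bullet(\Phi_Ha)$ gives \eqref{period}.
\end{proof}

\begin{lemma}[Cancellation]\label{cancel}
A periodic map $\Theta$ which vanishes on $\delta^NR_G$, for some $N$, is
zero.
\end{lemma}

\begin{proof}
Suppose not, and choose a monomial in $t$ of least degree among those
occurring in the values of $\Theta$. Let $D(\lambda)$ be its coefficient in
$\Theta(\hol e^{\lambda-\rho})$. Restrict $D$ to a coset of the root lattice
on which it is not zero. This coset is $W$-stable, since all
$\lambda(\alpha^\vee)$ are integers, and $D$ is $W$-anti-invariant.

By minimality of the degree, \eqref{period} says that $D$ is invariant under
translation by $h'(\alpha^\vee,\cdot)$, for each root $\alpha$. This is a
non-zero rational multiple of $\alpha$. So the root lattice acts on $D$
through a finite quotient, and we can decompose $D=\sum_uD_u$ over finitely
many characters $u$ of that lattice, with
$D_u(\lambda+\beta)=u(\beta)D_u(\lambda)$.

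As a difference operator, $\delta$ multiplies $D_u$ by
$\prod_\alpha(1-u(\alpha))$. Since $\delta^N$ kills $D$, a non-zero $D_u$
must have $u(\alpha)=1$ for some root $\alpha$. Then $s_\alpha$ fixes $u$, so
$D_u$ is anti-invariant under $s_\alpha$. But
$D_u(s_\alpha\lambda)=D_u(\lambda-\lambda(\alpha^\vee)\alpha)=D_u(\lambda)$.
So every $D_u$ vanishes, a contradiction.
\end{proof}

\begin{example}
For $\mathrm{SL}(2)$, $D$ is an odd, periodic function on the even or on the
odd integers, and $-\delta$ is the second difference. If $\delta^ND=0$, then
$D$ is a polynomial, hence constant, hence zero.
\end{example}

\section{Reduction to the torus}\label{abelian}

It remains to compute the index on multiples of $\delta^N$, where from now on
$N=g\dim G+1$.

\begin{proposition}\label{abel}
For $a\in R_G$,
\[
I(\delta^Na)=\frac1{|W|}\sum_{\gamma\in\Lambda}
\CT\big(a\,\delta^{N+1-g}(\det q)^g\,[\psi]\,\Phi_\gamma\big).
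\]
\end{proposition}

The proof needs two lemmas and a Riemann--Roch calculation. In the first
lemma there is no factor $Y$, and $G_0$ is the Grothendieck group of coherent
sheaves.

\begin{lemma}\label{nilp}
Let $\frU$ be a stack of finite type with affine diagonal, whose automorphism
groups have dimension at most $k$. Suppose that $\frU$ carries a $T$-bundle
on which no automorphism of a point acts by a regular element. Let $e^\mu$
act on $G_0(\frU)$ through the associated line bundle $\cO(\mu)$. Then
$\delta^{\dim\frU+k+1}$ acts as zero.
\end{lemma}

\begin{proof}
Non-empty closed substacks have dimensions between $-k$ and $\dim\frU$. So it
suffices to show that $\delta$ lowers the filtration of $G_0(\frU)$ by
dimension of support. By d\'evissage, we need only consider a coherent sheaf
$\cG$ on an integral closed substack $\frV$.

Let $T'\subset T$ be the image of the automorphism group of a geometric
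generic point of $\frV$. Regularity is an open condition on the inertia
stack, so the hypothesis holds at this point too, and $\delta$ vanishes on
$T'$. By linear independence of characters, $\delta$ is a finite sum of
differences $e^\lambda-e^\mu$ with $\lambda=\mu$ on $T'$. A dense open
substack of $\frV$ is a gerbe over a variety \cite[Tag~06RC]{SP}. After
shrinking it, inertia acts trivially on each of these $\cO(\lambda-\mu)$.
They then descend to the variety, and become trivial after shrinking again.
So $\delta\cdot[\cG]$ vanishes on a dense open substack of $\frV$. By the
localisation sequence, it comes from the complement, which has smaller
dimension.
\end{proof}

\subsec{Bundles with a regular automorphism.}
Fix a stratum $\xi$ and put $L=L_\xi$, $B_L=B\cap L$ and $\frX=S_\xi(x,B_L)$.
The reduction at $x$ gives a $T$-bundle on $\frX$. If $\xi\in\Lambda$, let
$Z$ be the stack of $B_L$-bundles whose associated $T$-bundle has degree
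$\xi$. Otherwise, let $Z$ be empty.

The roots of $L$ vanish on $\xi$. So at a point of $Z$, the vector bundles
associated with $\frl$, $\frb_L$ and $\frl/\frb_L$ are iterated extensions of
line bundles of degree $0$, and are semi-stable. In particular, by
\ref{strata}(a), there is a natural map $Z\to\frX$.

\begin{lemma}\label{closed}
The map $Z\to\frX$ is a closed immersion, with normal bundle
$R\pi_*\big(E^*(\frl/\frb_L)(-x)\big)[1]$. Its image contains every point
having an automorphism which acts on the $T$-bundle by a regular element.
\end{lemma}

\begin{proof}
A $B_L$-reduction of an $L$-bundle $E$ is a sub-bundle of $\ad E$ whose
fibres are Borel subalgebras. For a point of $Z$, this sub-bundle has degree
$0$. When $E$ is semi-stable, every subsheaf of degree $0$ in $\ad E$ is
saturated. Having Borel fibres is a closed condition on sub-bundles, and the
degree of the reduction is locally constant. So $Z$ is closed in a relative
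Quot scheme over $S_\xi$. It is therefore representable and proper over
$S_\xi$, and hence over $\frX$.

Suppose that two such sub-bundles $\frb_1,\frb_2\subset\ad E$ agree at $x$.
We obtain a map $\frb_1\to(\ad E/\frb_2)(-x)$ between semi-stable bundles of
slopes $0$ and $-1$. It must vanish, so $\frb_1=\frb_2$. The relative tangent
complex of $Z\to\frX$ is $R\pi_*\big(E^*(\frl/\frb_L)(-x)\big)$, which has no
$H^0$ for the same reason. Thus the map is proper, injective on geometric
fibres and unramified. So it is a closed immersion, with the stated normal
bundle.

Now let $\varphi$ be an automorphism of $E$ which preserves the reduction at
$x$ and has regular image $u\in T$. Then $\varphi(x)$ is $B_L$-conjugate to
$u$. Class functions of $\varphi$ are constant, as $\Sigma$ is projective. So
at every point the semi-simple part of $\varphi$ is conjugate to $u$. The
centraliser of $u$ is $T$, so the unipotent part is trivial, and the frames
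in which $\varphi=u$ form a $T$-reduction of $E$. It induces the given
reduction at $x$. Its degree $\gamma$ is annihilated by the roots of $L$,
because $\ad E$ is semi-stable, and agrees with $\xi$ on characters of $L$.
So $\gamma=\xi$, and the point lies in $Z$.
\end{proof}

\subsec{Integrals over Jacobians.}\label{jac}
The stack of $T$-bundles of degree $\gamma$ is $\frM_T^\gamma=J\times BT$,
where $J\cong\mathrm{Jac}(\Sigma)\otimes\Lambda$ classifies bundles framed at
$x$. Chern characters lie in $R_T\otimes H^\bullet(Y\times J)$. The Todd
class of $J$ is $1$, so $\chi$ is obtained by integrating $\ch$ over $J$ and
the $C_k$, and applying $\CT$.

Let $\omega\in H^2(\Sigma)$ be the class of a point and $a_i,a_i'$ a
symplectic basis of $H^1(\Sigma)$. The usual formula for the Poincar\'e
bundle \cite[Ch.~VIII, \S2]{ACGH} gives
\[
\ch E^*\bC_\mu=e^\mu\big(1+\Psi_\mu+(\mu(\gamma)-\eta_{\mu\otimes\mu})\,
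\omega\big),\qquad
\Psi_\mu=\sum\nolimits_i\big(a_i\,y_i(\mu)+a_i'\,y_i'(\mu)\big).
\]
Here the linear maps $y_i,y_i'$ identify $H^1(J)$ with $2g$ copies of
$\frt^\vee$. The class $\eta_b\in H^2(J)$ is linear in the symmetric form $b$
on $\frt$, and $\eta_{\mu\otimes\mu}=\sum_iy_i(\mu)y_i'(\mu)$ is the
pull-back of the theta class by $\mu$. Thus
$\ch E_\Sigma^*\bC_\mu=e^\mu(\mu(\gamma)-\eta_{\mu\otimes\mu})$. Summing over
weights,
\begin{equation}\label{chL}
\ch\Big(\cL\otimes\exp\sum t_iE_\Sigma^*V_i\Big)
=e^{h(\gamma,\cdot)}\exp(\partial_\gamma v)\,\exp(\eta_q+\eta_c).
\end{equation}
Integration of $\ch\cU$ over the cycles gives the product of the classes
$\int_{C_k}\Psi_{d\Tr_{U_k}}$, of degree one. In a basis of $\Lambda$, the
integral of $\exp\eta_q$ over $J$ is a product of $g$ Gaussian integrals in
odd variables, each equal to $\det q$. The covariance pairs $y_i(\lambda)$
with $y_i'(\mu)$, with value $q^{-1}(\lambda,\mu)$, and has no other terms.
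So Wick's formula gives
\begin{equation}\label{wick}
\int_J\exp(\eta_q)\int_{C_1\times\dots\times C_m}\ch\cU=(\det q)^g\,[\psi].
\end{equation}

\begin{proof}[Proof of Proposition \ref{abel}]
We compute the term of Proposition~\ref{finite} labelled by $\xi$. Let $\cF$
be any perfect complex on $S_\xi$. Pulling back to the flag bundle $\frX$
does not change its cohomology, and every perfect complex on $\frX$ is
finite. By Lemma~\ref{closed}, we may apply Lemma~\ref{local} to
$Z\subset\frX$, taking $\zeta$ regular dominant and $S=\frM_T^\xi$. Call the
resulting series $\varepsilon'$. It follows that perfect complexes on $\frX$
remain finite on $\frU=\frX\setminus Z$.

A coherent sheaf $\cG$ on $\frU$ extends to a coherent sheaf on the smooth
stack $\frX$, and the extension is perfect. So
$\cG\mapsto\chi(\frU;\cF\otimes^{\mathbf L}\cG)$ is a well-defined additive
function on $G_0(\frU)$. The stack $\frX$ has dimension
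$(g-1)\dim L+\dim L/B_L$. Its automorphism groups have dimension at most
$\dim B_L$, because $H^0(\ad E(-x))=0$ for semi-stable $E$. These two numbers
add up to $g\dim L<N$. By Lemmas~\ref{nilp} and~\ref{closed}, $\delta^N$
kills $[\cO_\frU]$. Hence
\begin{equation}\label{stratum}
\chi(S_\xi;\delta^N\cF)=
\begin{cases}
\chi(\frM_T^\xi;\,\delta^N\cF\otimes\varepsilon')&\text{if }\xi\in\Lambda,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
We apply this to each term of the series $\varepsilon_\xi$, tensored with our
admissible class.

Let $\xi=\gamma\in\Lambda$. On $\frM_T^\gamma$, the series
$\varepsilon_\gamma\otimes\varepsilon'$ is a product over the positive roots.
A root $\alpha$ with $\alpha(\gamma)>0$ gives summands of $\sigma^*\nu$ and
of $\cA$ with Chern characters
\[
e^{-\alpha}\big(g-1+\alpha(\gamma)+\eta_{\alpha\otimes\alpha}\big)
\quad\text{and}\quad
e^{-\alpha}\big(g-1-\alpha(\gamma)-\eta_{\alpha\otimes\alpha}\big).
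\]
Their sum is $(2g-2)e^{-\alpha}$, so the symmetric algebra contributes
$(1-e^{-\alpha})^{2-2g}$, expanded in powers of $e^{-\alpha}$. The signed
determinant contributes
$(-e^{-\alpha})^{g-1+\alpha(\gamma)}\exp\eta_{\alpha\otimes\alpha}$. The
product is
\[
(-e^{-\alpha})^{\alpha(\gamma)}\exp(\eta_{\alpha\otimes\alpha})
\big[(1-e^\alpha)(1-e^{-\alpha})\big]^{1-g}.
\]
A root with $\alpha(\gamma)=0$ contributes to $\varepsilon'$ in the same way,
except that the twist by $-x$ adds $e^{-\alpha}$ to the normal bundle. This
gives an extra factor $-e^{-\alpha}/(1-e^{-\alpha})=(1-e^\alpha)^{-1}$.
Altogether,
\[
\ch(\varepsilon_\gamma\otimes\varepsilon')
=(-1)^{2\rho(\gamma)}e^{c(\gamma,\cdot)}\exp(-\eta_c)\,\delta^{1-g}
\prod_{\alpha>0,\ \alpha(\gamma)=0}(1-e^\alpha)^{-1}.
\]
Multiplication by $\delta^N$ clears all denominators, so the direction of
expansion no longer matters.

Put $b=a\,\delta^{N+1-g}(\det q)^g[\psi]\in R_G[[t]]$. By \eqref{chL},
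\eqref{wick} and \eqref{stratum}, the stratum $\gamma$ contributes
\[
\CT\Big(b\,\Phi_\gamma\prod_{\alpha>0,\ \alpha(\gamma)=0}
(1-e^\alpha)^{-1}\Big)
\]
to $I(\delta^Na)$. The stabiliser $W_\gamma$ is the Weyl group of $L$, and it
fixes $b\,\Phi_\gamma$. By the Weyl denominator formula, the
$W_\gamma$-translates of the last product add up to $1$. So the contribution
equals
\[
\frac1{|W_\gamma|}\CT(b\,\Phi_\gamma)
=\frac1{|W|}\sum_{\gamma'\in W\gamma}\CT(b\,\Phi_{\gamma'}).
\]
Summing over dominant $\gamma\in\Lambda$ proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition~\ref{abel} and Lemma~\ref{poisson} give
\[
I(\delta^Na)=\frac1{|W|}\sum_{f\in F_\rho}
\big(a\,\delta^{N+1-g}(\det q)^{g-1}[\psi]\big)(f_t).
\]
Singular points $f$ contribute nothing, since $\delta(f_t)=0$ for them
(\S\ref{points}), and $W$ acts freely on the others. So the right side is
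$I'(\delta^Na)$. The difference $I-I'$ therefore vanishes on $\delta^NR_G$.
It is periodic by Proposition~\ref{hecke}, so it is zero by
Lemma~\ref{cancel}.
\end{proof}

\end{document}
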